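\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[margin=1.02in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},ref=\roman*,leftmargin=*,topsep=4pt,itemsep=3pt,parsep=0pt}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\newcommand{\U}{\mathfrak C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rh}{\widehat R}
\title{Finitely satisfiable generics without invariant measures}
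\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a supersimple theory of SU-rank one in which every type over $\emptyset$ has finitely satisfiable generics (fsg), but one of these types extends to no invariant Keisler measure. A metrizable profinite group is the Lascar group of such a theory if and only if it is non-amenable as a discrete group. We also construct an abelian fsg group with two definable automorphisms that preserve no common translation-invariant measure.
\end{abstract}

\section{Introduction}

A compact group has a unique invariant regular Borel probability measure, and every continuous automorphism preserves it. This rules out paradoxical decompositions into measurable pieces. Baire category gives no such obstruction: Dougherty and Foreman~\cite{DF} obtained the Banach--Tarski paradox with pieces having the Baire property, and Marks and Unger~\cite{MU} gave a general proof using matchings.

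The model-theoretic counterparts of compact groups are the groups with finitely satisfiable generics (fsg), introduced in~\cite{HPP}. There is a corresponding notion for types, with automorphisms of the monster model in place of translations~\cite{HP}. In NIP theories an fsg group has a unique translation-invariant Keisler measure, an fsg type extends to a unique automorphism-invariant Keisler measure, and these measures are generically stable~\cite{HPP,HP,HPS}. Chernikov~\cite{Ch} recently proved that in NIP groups every idempotent generically stable measure arises in this way from a type-definable fsg subgroup.

Much of the theory of generic sets in fsg groups does not use NIP~\cite[\S4]{HPP}, but the construction of the measure does. In arbitrary theories, Chernikov, Gannon and Krupi\'nski~\cite{CGK} work instead with fim groups, whose definition includes the measure. Definable and finitely satisfiable measures need not be finitely approximable~\cite{CGH}, and there are simple theories with groups that are not definably amenable~\cite{CHKKMPR}. These results do not decide whether fsg alone produces a canonical measure.

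We show that it does not. For types, we determine exactly when an invariant measure is guaranteed by a given metrizable profinite Lascar group.

\begin{theorem}\label{thm:types}
For a metrizable profinite group $K$, the following are equivalent.
\begin{enumerate}
\item\label{t:amen} $K$ is amenable as a discrete group.
\item\label{t:meas} In every complete theory with Lascar group $K$, every fsg type over $\emptyset$ extends to an invariant global Keisler measure.
\end{enumerate}
If \textup{(\ref{t:amen})} fails, there is a countable supersimple theory $T_K$ of SU-rank one with Lascar group $K$ in which every type over $\emptyset$ has fsg, and some isolated type over $\emptyset$ extends to no invariant global Keisler measure.
\end{theorem}

\begin{theorem}\label{thm:groups}
There is a countable supersimple theory of SU-rank one whose universe is an abelian group $G$, with two $\emptyset$-definable group automorphisms $\alpha,\beta$, such that the following hold.
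\begin{enumerate}
\item\label{g:fsg} $G$ has fsg. In fact, there is a global type whose images under the group generated by $\alpha$, $\beta$ and the translations are all finitely satisfiable in every model.
\item\label{g:meas} No translation-invariant Keisler measure on $G$ is preserved by both $\alpha$ and $\beta$.
\end{enumerate}
\end{theorem}

Petrykowski's conjecture (see~\cite{Newelski}) proposes that a definable group having a global type with bounded orbit is definably amenable. Its analogue for automorphism groups fails already in SU-rank one.

\begin{corollary}\label{cor:orbit}
There is a supersimple theory of SU-rank one that is not amenable in the sense of~\cite{HKP}, although every type over $\emptyset$ has a global extension with at most $2^{\aleph_0}$ conjugates.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:types} to $K=\mathrm{SL}_2(\Z_3)$, which has a non-abelian free subgroup. A global type finitely satisfiable in every model is invariant over every model, so its conjugates form an orbit of the Lascar group.
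\end{proof}

We do not settle whether every definable fsg group is definably amenable. The group in Theorem~\ref{thm:groups} is abelian, and the paradox uses $\alpha$ and $\beta$. Remark~\ref{rem:limit} explains where the method stops.

As in~\cite{CHKKMPR}, we exclude invariant measures by imposing a paradoxical local rule along the orbits of a non-amenable group. Here the rule bounds the out-degrees of an orientation. To obtain fsg, Lemma~\ref{lem:dense} prescribes the orientation on a dense open subset of $K$, by the sparse matching argument of~\cite{MU}. This set is chosen to have very small measure, as for irregular Toeplitz sequences~\cite{Williams}. Elsewhere the orientation is generic, in the manner of~\cite{CP}. The density of the prescribed set gives finite satisfiability, while its small measure gives quantifier elimination.

\section{Generics, graphs and orientations}

We work in a monster model $\U$ of a complete theory $T$, possibly many-sorted. By a model we mean a small elementary submodel of $\U$, unless a theory is specified. Tuples of variables are finite.

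\begin{definition}
A \emph{global Keisler measure} in $\bar z$ is a finitely additive probability measure on the $\U$-definable subsets of $\U^{\bar z}$. It is \emph{invariant} if $\Aut(\U)$ preserves it, and it \emph{extends} a type if it gives measure one to each formula of that type.

A complete type over $\emptyset$ has \emph{fsg} if it has a global extension that is finitely satisfiable in every model. A definable group has \emph{fsg} if there are a global type $p$ on it and a model $M$ such that every left translate of $p$ is finitely satisfiable in $M$.

The \emph{Lascar group} is $\Gal_{\mathrm L}(T)\coloneqq\Aut(\U)/\Autf(\U)$, where $\Autf(\U)$ is generated by the pointwise stabilizers of models.
\end{definition}

The following standard observation is the positive direction of Theorem~\ref{thm:types}.

\begin{lemma}\label{lem:positive}
If $\Gal_{\mathrm L}(T)$ is amenable as a discrete group, then every fsg type $q$ over $\emptyset$ extends to an invariant global Keisler measure.
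\end{lemma}
\begin{proof}
The global extensions of $q$ that are finitely satisfiable in every model form a nonempty compact $\Aut(\U)$-invariant set $F$. Each is invariant over every model, so the action on $F$ factors through $\Gal_{\mathrm L}(T)$. By amenability $F$ carries an invariant probability measure. Evaluate it on the clopen sets given by formulas.
\end{proof}

\begin{fact}[\cite{KP}]\label{fact:KP}
Suppose that an automorphism-invariant independence relation on small subsets of $\U$ satisfies symmetry, full transitivity, finite character, local character, extension, and the independence theorem over models. Then $T$ is simple and the relation is non-forking independence.
\end{fact}

\begin{remark}\label{rem:QE}
We use the usual test for a model completion. Let $T_0$ be a universal theory. Suppose that for every conjunction of literals $\varphi(z,\bar w)$, with $z$ a single variable, there is a quantifier-free $\theta(\bar w)$ with the following property: a tuple $\bar a$ in a model $A$ of $T_0$ satisfies $\theta$ exactly when $\varphi(z,\bar a)$ has a solution in some model of $T_0$ extending $A$. We allow $\top$ and $\bot$ as formulas. Then the existentially closed models of $T_0$ are axiomatized by $T_0$ and the equivalences $\exists z\,\varphi\leftrightarrow\theta$, and this theory eliminates quantifiers. In any completion, a small model of $T_0$ extending a substructure $A\subseteq\U$ embeds into $\U$ over $A$.
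\end{remark}

\begin{definition}
Let $\Gamma$ be a group and let $s_1,\ldots,s_r\in\Gamma$, with repetitions allowed. Write $B(n)$ for the set of products of at most $n$ elements $s_j^{\pm1}$. We regard a free left $\Gamma$-set $Y$ as a graph with an edge $(y,j)$ joining $y$ to $s_jy$, for each $y\in Y$ and $1\le j\le r$. Loops and multiple edges are allowed.

An \emph{orientation} is a map $\omega$ from the edges to $\{+,-\}$. The \emph{tail} of $(y,j)$ is $y$ if its sign is $+$, and $s_jy$ if its sign is $-$. Thus the \emph{out-degree} of $y$ is
\begin{equation}\label{eq:outdegree}
 |\{j:\omega(y,j)=+\}|+|\{j:\omega(s_j^{-1}y,j)=-\}|.
\end{equation}
For finite $A\subseteq Y$, let $e(A)$ be the number of edges with both ends in $A$. For a partial orientation $\tau$, the \emph{load} $\ell_\tau(A)$ is $e(A)$ plus the number of edges in $\dom\tau$ whose tail is in $A$ and whose other end is not.
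\end{definition}

\begin{lemma}\label{lem:kesten}
If $\Gamma$ is non-amenable, there are $s_1,\ldots,s_r\in\Gamma$ and an integer $2\le d<r$ such that
\begin{equation}\label{eq:sparse}
 e(A)\le(d-2)|A|
\end{equation}
for every finite subset $A$ of a free $\Gamma$-set.
\end{lemma}
\begin{proof}
By Kesten's theorem~\cite{Kesten}, there is a finite symmetric $S\subseteq\Gamma$ whose averaging operator $\mathcal A$ on $\ell^2(\Gamma)$ has norm $\kappa<1$. It has the same norm on $\ell^2$ of any nonempty free $\Gamma$-set. List the values of all $r=|S|^n$ words of length $n$ in $S$. Then
$e(A)=r\langle\mathcal A^n\mathbf1_A,\mathbf1_A\rangle\le r\kappa^n|A|$.
Put $d\coloneqq\lceil r\kappa^n\rceil+2$. For large $n$ we have $d<r$.
\end{proof}

The next lemma is a version of Hakimi's orientation criterion~\cite{Hakimi}.

\begin{lemma}\label{lem:hall}
Let $c$ be a positive integer. A partial orientation $\tau$ extends to an orientation with all out-degrees at most $c$ if and only if $\ell_\tau(A)\le c|A|$ for every finite connected set $A$.
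\end{lemma}
\begin{proof}
In any extension of $\tau$, each edge counted by $\ell_\tau(A)$ has its tail in $A$. This gives necessity.

For sufficiency, note that load is additive over connected components, so the inequality holds for all finite $A$. Each edge has at most two permitted tails. Given a finite set $E$ of edges, let $A$ be the set of their permitted tails. Every edge of $E$ is counted by $\ell_\tau(A)$, so $|E|\le c|A|$. By the marriage theorem for arbitrary families of finite sets~\cite{Hall}, we can assign to each edge one of $c$ copies of a permitted tail, injectively. This assignment gives the orientation.
\end{proof}

\section{Dense partial orientations of small measure}\label{sec:dense}

Fix a metrizable profinite group $K$ with Haar measure $\lambda$, and a countable non-amenable subgroup $\Gamma\le K$. Fix $s_1,\ldots,s_r$ and $d$ as in Lemma~\ref{lem:kesten}, and a decreasing sequence $\mathcal N$ of open normal subgroups of $K$ with trivial intersection. Left multiplication makes $K$ a free $\Gamma$-set. Right translations are automorphisms of its graph.

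\begin{lemma}\label{lem:dense}
There are groups $K_1\ge K_2\ge\cdots$ in $\mathcal N$ with trivial intersection and partial orientations $o_1\subseteq o_2\subseteq\cdots$ of $K$, with union $o_\infty$, having the following properties.
\begin{enumerate}
\item\label{d:period} For finite $t$, whether $o_t(k,j)$ is defined, and its value, depend only on $j$ and $kK_t$.
\item\label{d:load} $\ell_{o_t}(A)\le(d-1)|A|$ for every $t\le\infty$ and every finite $A\subseteq K$.
\item\label{d:dense} The set $O\coloneqq\{k:(k,j)\in\dom o_\infty\text{ for all }j\}$ is open and dense in $K$.
\item\label{d:tail} The set $Z_t\coloneqq\{k:(k,j)\in\dom o_\infty\setminus\dom o_t\text{ for some }j\}$ satisfies $\lambda(Z_t)\le2^{-t}\lambda(K_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose edges $(k_t,j_t)_{t\ge1}$ such that $\{k_t:j_t=j\}$ is dense for every $j$. Put $K_0\coloneqq K$ and $o_0\coloneqq\emptyset$. These satisfy (\ref{d:period}) and~(\ref{d:load}) by~\eqref{eq:sparse}.

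Suppose that $K_{t-1}$ and $o_{t-1}$ have been constructed. By Lemma~\ref{lem:hall}, $o_{t-1}$ extends to an orientation $\omega$ with out-degrees at most $d-1$. Since $K$ is infinite, we can choose $K_t\le K_{t-1}$ in $\mathcal N$ with
\begin{equation}\label{eq:choice}
 \lambda(K_t)\le2^{-t}\lambda(K_{t-1}),\qquad K_t\cap B(2^{t+3})=\{1\}.
\end{equation}
Call $(k,j_t)$, for $k\in k_tK_t$, the \emph{edges of stage $t$}. Obtain $o_t$ from $o_{t-1}$ by giving all of them the sign $\omega(k_t,j_t)$. By (\ref{d:period}) for $t-1$, this does not conflict with $o_{t-1}$. Property (\ref{d:period}) holds for $t$.

To verify (\ref{d:load}), let $A$ be finite and connected. For $u\le t$, let $m_u$ be the number of edges of stage $u$ with an end in $A$. By normality of $K_u$ and~\eqref{eq:choice}, distinct points of $k_uK_u$ are at distance greater than $2^{u+3}$. Choose an end in $A$ of each of the $m_u$ edges. These ends are at mutual distance greater than $2^{u+3}-2$, so the balls of radius $2^{u+2}-1$ around them are disjoint. If $m_u\ge2$, each ball contains at least $2^{u+2}$ points of $A$, because $A$ is connected. Hence
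\begin{equation}\label{eq:few}
 m_u\le1\qquad\text{or}\qquad m_u\le2^{-u-2}|A|.
\end{equation}

If $m_t=0$, then $\ell_{o_t}(A)=\ell_{o_{t-1}}(A)$. Suppose $m_t=1$. Right translation by $K_t$ preserves $o_t$, so we may assume that the edge in question is $(k_t,j_t)$. Then $\omega$ extends $o_t$ on all edges meeting $A$, and so $\ell_{o_t}(A)\le(d-1)|A|$. Finally, suppose $m_t\ge2$. Then $|A|\ge2^{t+3}\ge2t$, and \eqref{eq:sparse} and~\eqref{eq:few} give
\[
 \ell_{o_t}(A)\le(d-2)|A|+\sum_{u\le t}m_u\le(d-2)|A|+t+\tfrac14|A|\le(d-1)|A|.
\]

This completes the construction. The groups $K_t$ decrease strictly, so their intersection is trivial. Property (\ref{d:load}) passes to $o_\infty$, since a finite set meets finitely many edges. For each $j$, the set of $k$ with $(k,j)\in\dom o_\infty$ is open and dense, which gives (\ref{d:dense}). Finally,
$\lambda(Z_t)\le\sum_{u>t}\lambda(K_u)\le\sum_{u>t}2^{-u}\lambda(K_t)=2^{-t}\lambda(K_t)$.
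\end{proof}

We keep the notation of Lemma~\ref{lem:dense}. The orientations used below may have out-degree $d$ rather than $d-1$. The extra unit makes the extension of a finite pattern a local question.

\begin{definition}
A \emph{$\Gamma$-set over $K$} is a $\Gamma$-set $Y$ with an equivariant map $\rho\colon Y\to K$. Such an action is free, and $\rho$ maps each orbit isomorphically onto an orbit in $K$. Write $\rho^*o_t$ for the partial orientation $(y,j)\mapsto o_t(\rho(y),j)$.

An orientation of $Y$ is \emph{$t$-admissible}, for $t\le\infty$, if it extends $\rho^*o_t$ and all its out-degrees are at most $d$. \emph{Admissible} means $\infty$-admissible. A partial orientation is \emph{$t$-extendable} if it extends to a $t$-admissible orientation.
\end{definition}

\begin{remark}\label{rem:admissible}
Admissibility is a condition on each orbit separately. It is preserved by pullback along equivariant maps that commute with the maps to $K$. By Lemma~\ref{lem:hall} and Lemma~\ref{lem:dense}(\ref{d:load}), $K$ has an admissible orientation $\omega_*$. Hence every $\Gamma$-set over $K$ has one.
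\end{remark}

\begin{lemma}\label{lem:local}
Let $(Y,\rho)$ be a $\Gamma$-set over $K$, and let $Y_0\subseteq Y$ be finite. Let $\sigma$ orient at most $m$ edges, all of the form $(y,j)$ with $y\in Y_0$. Put $W\coloneqq B(m+1)Y_0$, and let $t$ be finite.
\begin{enumerate}
\item\label{l:finite} Whether $\sigma$ is $t$-extendable is determined by $\sigma$, the labelled graph induced on $W$, and the cosets $\rho(y)K_t$ for $y\in Y_0$.
\item\label{l:tail} If $\sigma$ is $t$-extendable and $\rho(W)\cap Z_t=\emptyset$, then $\sigma$ is $\infty$-extendable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u\in\{t,\infty\}$. By Lemma~\ref{lem:hall}, $\sigma$ is $u$-extendable if and only if $\tau\coloneqq\sigma\cup\rho^*o_u$ is a function and $\ell_\tau(A)\le d|A|$ for all finite connected $A$. A connected set lies in one orbit, so $\ell_{\rho^*o_u}(A)\le(d-1)|A|$. The required inequality is therefore automatic if $A$ meets no edge of $\dom\sigma$. It is also automatic if $|A|>m$, since $\sigma$ adds at most $m$ to the load.

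Every remaining $A$ is contained in $B(m)Y_0$. All edges meeting such an $A$, and all edges of $\dom\sigma$, have both ends in $W$. On these edges $\rho^*o_t$ is determined by the cosets in (\ref{l:finite}). Under the hypothesis of (\ref{l:tail}), it coincides there with $\rho^*o_\infty$.
\end{proof}

\section{Types without invariant measures}

We continue with the data of Section~\ref{sec:dense}.

\begin{definition}\label{def:T0}
The language has two sorts $X,Y$, a function symbol $\gamma\colon Y\to Y$ for each $\gamma\in\Gamma$, and relation symbols $P_1,\ldots,P_r$ on $X\times Y$. It also has a binary relation symbol $E_C$ on each pair of sorts, for each clopen $C\subseteq K$.

A structure $A$, possibly with empty sorts, is a model of $T_0$ if $\Gamma$ acts on $Y(A)$ and there is a \emph{position map} $\pi\colon A\to K$ such that:
\begin{enumerate}
\item $\pi(\gamma y)=\gamma\pi(y)$ for all $y\in Y(A)$ and $\gamma\in\Gamma$;
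\item $E_C(a,b)$ holds if and only if $\pi(a)\pi(b)^{-1}\in C$;
\item\label{T0:adm} for each $x\in X(A)$, the orientation giving $(y,j)$ the sign $+$ exactly when $P_j(x,y)$ holds is admissible with respect to $y\mapsto\pi(y)\pi(x)^{-1}$.
\end{enumerate}
\end{definition}

The position map is unique up to right translation. The class is universally axiomatizable. Indeed, universal sentences express that $\{C:E_C(a,b)\}$ is an ultrafilter, and hence determines an element $\delta(a,b)\in K$. They also express the identities $\delta(a,b)\delta(b,c)=\delta(a,c)$ and $\delta(\gamma y,y)=\gamma$ modulo each $K_t$, the bound on out-degrees, and agreement with each $o_t$. For nonempty $A$, take $\pi(a)=\delta(a,b)$ with $b$ fixed.

\begin{remark}\label{rem:free}
A model of $T_0$ is specified by its two sorts, the action, a position map, and an admissible orientation for each pair consisting of a point of $X$ and an orbit in $Y$. The choices for different pairs are independent. By Remark~\ref{rem:admissible}, there is always at least one choice.
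\end{remark}

\begin{proposition}\label{prop:QE}
The theory $T_0$ has a model completion $T_K$, which is complete and eliminates quantifiers. Each sort has exactly one complete $1$-type over $\emptyset$.
\end{proposition}
\begin{proof}
We apply Remark~\ref{rem:QE} to a conjunction of literals $\varphi(z,\bar w)$. An equation between a term in $z$ and a term in $\bar w$ lets us eliminate $z$ by substitution. Equations between two terms in $z$ are decided by $T_0$. We may therefore assume that every literal involves $z$, and that equality occurs only in inequations between a term in $z$ and a term in $\bar w$.

Fix $A\models T_0$, a position map $\pi$, and $\bar a$ in $A$. Consider a proposed position $h\in K$ for $z$. If $z$ has sort $X$, the $P$-literals of $\varphi(z,\bar a)$ prescribe signs on finitely many edges of $Y(A)$, which we regard as a $\Gamma$-set over $K$ by $y\mapsto\pi(y)h^{-1}$. If $z$ has sort $Y$, then for each point $x$ of sort $X$ in $\bar a$ they prescribe signs on a new free orbit $\Gamma z$, with the map $\gamma z\mapsto\gamma h\pi(x)^{-1}$. Call $h$ \emph{$t$-good} if it satisfies the $E$-literals and each of these prescriptions is a $t$-extendable partial orientation.

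The formula $\varphi(z,\bar a)$ has a solution in an extension of $A$ if and only if some $h$ is $\infty$-good. Indeed, the position of a solution is $\infty$-good, after we normalize the position map to extend $\pi$. Conversely, given an $\infty$-good $h$, use Remark~\ref{rem:free} to adjoin a new point or a new orbit. The inequations then hold because $z$ is new.

Apply Lemma~\ref{lem:local} to each prescription. Together, the sets $\rho(W)$ consist of at most $n$ points of the form $uh^{\pm1}v$, where $n$ depends only on $\varphi$ and $u,v\in K$ do not depend on $h$. Choose $t$ such that $2^t>n$ and every clopen set occurring in $\varphi$ is a union of $K_t$-cosets.

Suppose $h$ is $t$-good. Since $K_t$ is normal, every $h'\in hK_t$ is $t$-good. The maps $h'\mapsto u(h')^{\pm1}v$ preserve $\lambda$. Hence the set of $h'$ for which one of these points lies in $Z_t$ has measure at most
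\begin{equation}\label{eq:count}
 n\lambda(Z_t)\le n2^{-t}\lambda(K_t)<\lambda(hK_t).
\end{equation}
By Lemma~\ref{lem:local}(\ref{l:tail}), some $h'\in hK_t$ is $\infty$-good.

Thus solvability in an extension is equivalent to the existence of a $t$-good position. By Lemma~\ref{lem:local}(\ref{l:finite}) and invariance under right translation, this depends only on the cosets $\pi(a_i)\pi(a_j)^{-1}K_t$ and on a fixed finite list of equations between terms in $\bar a$. It is therefore expressed by a quantifier-free formula.

Completeness follows because there are no atomic sentences. The atomic formulas in a single variable are decided by $T_0$, which proves the last assertion.
\end{proof}

For the rest of this section $\U\models T_K$, with a fixed position map $\pi$. Write $\langle A\rangle$ for the substructure generated by $A$.

\begin{lemma}\label{lem:constant}
Let $\theta(\bar z)$ be a consistent formula without parameters, and let $\psi_1(\bar z),\ldots,\psi_l(\bar z)$ be formulas with parameters from $\U$. There is a set $S\subseteq\theta(\U)$ that contains a tuple from every model and on which every $\psi_i$ has constant truth value.
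\end{lemma}
\begin{proof}
We may assume that all the formulas are quantifier-free. Fix $\bar c\models\theta$, and put $g_i\coloneqq\pi(c_i)\pi(c_1)^{-1}$. Call an atomic subformula of $\psi_1,\ldots,\psi_l$ \emph{mixed} if it contains both a variable and a parameter.

Suppose that $\pi(z_i)=g_ih$ for all $i$. For each mixed atom $P_j(x,y)$, the relative position $\pi(y)\pi(x)^{-1}$ then has the form $uh^{\pm1}v$, with $u,v$ independent of $h$. By Lemma~\ref{lem:dense}(\ref{d:dense}), we can choose $h$ so that all these positions lie in $O$. Choose $t$ so that $o_t$ orients the corresponding edges and every clopen set occurring in the $\psi_i$ is a union of $K_t$-cosets.

Let $\theta'(\bar z)$ be the conjunction of $\theta$, the conditions $\pi(z_i)\pi(z_1)^{-1}\in g_iK_t$, and the literals that give each parameter-free atomic subformula of the $\psi_i$ its truth value at $\bar c$. Then $\bar c\models\theta'$. There is a finite set $F\subseteq\U$ such that all mixed equations fail whenever no coordinate of $\bar z$ lies in $F$. Put
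\[
 S\coloneqq\{\bar z\in\theta'(\U):\pi(z_1)\in hK_t\text{ and no coordinate of }\bar z\text{ lies in }F\}.
\]
On $S$ we have $\pi(z_i)\in g_ihK_t$ for all $i$. Hence every atomic subformula of the $\psi_i$ has constant truth value on $S$.

Let $M$ be a model. The condition $\pi(z_1)\in hK_t$ is expressed by a formula $E_C(z_1,m)$ with $m\in M$. By Remark~\ref{rem:free}, we can adjoin to $M$ a family of $|F|+1$ disjoint copies of $\langle\bar c\rangle$, multiplying their positions on the right by $\pi(c_1)^{-1}h$. Since $M$ is existentially closed, it already contains $|F|+1$ pairwise disjoint tuples satisfying $\theta'(\bar z)\wedge E_C(z_1,m)$. One of them avoids $F$, and so lies in $S$.
\end{proof}

\begin{proposition}\label{prop:simple}
The theory $T_K$ is supersimple of SU-rank one, and $\Gal_{\mathrm L}(T_K)\cong K$.
\end{proposition}
\begin{proof}
Declare $A$ and $B$ independent over $C$ if $\langle A\rangle\cap\langle B\rangle\subseteq\langle C\rangle$. Invariance, symmetry, full transitivity, finite character and local character are immediate. Extension follows from Remarks~\ref{rem:free} and~\ref{rem:QE}.

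For the independence theorem, let $A,B\supseteq M$ be substructures with $A\cap B=M$. Let $\bar c\equiv_M\bar c'$, with $\bar c$ independent from $A$ and $\bar c'$ independent from $B$ over $M$. Corresponding coordinates of $\bar c$ and $\bar c'$ have the same position. Adjoin to $A\cup B$ a disjoint copy of $\langle\bar c\rangle\setminus M$. Copy its orientations with $A$ from $\bar c$, and those with $B$ from $\bar c'$. The two choices agree over $M$. By Remark~\ref{rem:free} the result is a model of $T_0$, so it embeds into $\U$ over $A\cup B$. Fact~\ref{fact:KP} now applies. A $1$-type forks only by becoming algebraic, so both sorts have SU-rank one.

For $f\in\Aut(\U)$, the map $\pi\circ f$ is another position map. Thus $\pi(f(a))=\pi(a)k_f^{-1}$ for all $a$ and a unique $k_f\in K$. The map $f\mapsto k_f$ is a homomorphism. It is onto, because $\pi(Y)=K$ and $\Aut(\U)$ is transitive on $Y$. An automorphism fixing a point lies in its kernel, so the kernel contains $\Autf(\U)$.

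Conversely, suppose $k_f=1$. Fix a model $M$ and put $A\coloneqq M\cup f(M)$. Adjoin to $A$ a disjoint copy $N$ of $M$. For every point of sort $X$ and orbit of sort $Y$ with one in $N$ and the other in $A$, use the pullback of $\omega_*$ under the relative position map. Embed the result into $\U$ over $A$. Then $N$ is a model, by quantifier elimination. Since $f$ preserves positions, $f|_M\cup\mathrm{id}_N$ is an isomorphism of substructures, and so extends to an automorphism $g$. Now $g$ fixes $N$ and $g^{-1}f$ fixes $M$. Hence $f\in\Autf(\U)$.

We have obtained a group isomorphism $\Gal_{\mathrm L}(T_K)\to K$. It is continuous, since $k_fK_t$ is determined by finitely many formulas of $\tp(f(m)/m)$ for any fixed $m\in M$. Its domain is compact and its range is Hausdorff, so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Lemma~\ref{lem:positive} shows that (\ref{t:amen}) implies (\ref{t:meas}). If (\ref{t:amen}) fails, then $K$ has a finitely generated non-amenable subgroup $\Gamma$, and we can form $T_K$. Its language is countable, and Proposition~\ref{prop:simple} gives its rank and its Lascar group.

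Let $q(\bar z)$ be a complete type over $\emptyset$, and put
\[
 \Sigma(\bar z)\coloneqq q(\bar z)\cup\{\neg\psi(\bar z):\psi\in L(\U)\text{ and some model contains no solution of }\psi\}.
\]
If $\Sigma$ were inconsistent, some $\theta\in q$ would imply a finite disjunction of such formulas $\psi_i$. One of them would hold throughout the set $S$ of Lemma~\ref{lem:constant}, and so would have a solution in every model. Hence $\Sigma$ is consistent. Every completion of $\Sigma$ is finitely satisfiable in every model, so $q$ has fsg.

Finally, suppose that an invariant global measure $\mu$ extends the unique type of sort $X$. Fix $b\in Y$. By~\eqref{eq:outdegree}, each $x$ satisfies at most $d$ of the $2r$ formulas $P_j(x,b)$ and $\neg P_j(x,s_j^{-1}b)$. Since $s_j^{-1}b\equiv b$, invariance gives
\[
 r=\sum_{j=1}^r\Bigl(\mu\bigl(P_j(x,b)\bigr)+\mu\bigl(\neg P_j(x,s_j^{-1}b)\bigr)\Bigr)\le d.
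\]
This contradicts the choice of $d$ in Lemma~\ref{lem:kesten}.
\end{proof}

\section{A paradox in an abelian fsg group}

Let $D$ be the division ring of rational Hamilton quaternions. Let $R\subseteq D$ consist of the quaternions whose four coefficients lie in the local ring $\Z_{(3)}$, so that $D=R[1/3]$. Let $\Rh$ be the $3$-adic completion of $R$, with additive Haar measure $\lambda$. For $0\ne a\in R$, the subgroup $a\Rh$ contains $3^l\Rh$ for some $l$. Hence every map $h\mapsto ah+c$ of $\Rh$ is open, and
\begin{equation}\label{eq:index}
 \lambda\{h:ah+c\in Z\}\le[\Rh:a\Rh]\,\lambda(Z)
\end{equation}
for every Borel set $Z$.

The group $K\coloneqq\Rh^\times$ is a union of additive cosets of $3\Rh$, and $\lambda$ restricts to a Haar measure on it. Let $\mathcal N$ consist of the subgroups $1+3^n\Rh$, $n\ge1$. Their cosets in $K$ are the sets $k+3^n\Rh$.

Let $\Gamma\le R^\times$ be generated by $1+2\mathbf i$ and $1+2\mathbf j$. By conjugation, these act on the pure quaternions as rotations about perpendicular axes through an angle with cosine $-3/5$. Two such rotations generate a free group of rank two whenever the cosine is rational and not in $\{0,\pm\frac12,\pm1\}$~\cite{Sw}. Thus $\Gamma$ is non-amenable. Apply Section~\ref{sec:dense} to these data, and write $K_t=1+3^{n_t}\Rh$.

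\begin{definition}
Expand the language of left $R$-modules by a constant $e$, a unary function $v\mapsto v/3$, predicates $Q_C$ for clopen $C\subseteq\Rh$, and unary predicates $P_1,\ldots,P_r$. A model of $T_0'$ is an $R$-module $V$ without $3$-torsion, admitting an $R$-linear map $\pi\colon V\to\Rh$ such that:
\begin{enumerate}
\item $\pi(e)=1$ and $Q_C=\pi^{-1}(C)$ for every $C$;
\item $3(v/3)=v$ if $\pi(v)\in3\Rh$, and $v/3=0$ otherwise;
\item the sets $P_j$ are contained in $Y\coloneqq\pi^{-1}(K)$, and giving $(y,j)$ the sign $+$ exactly when $y\in P_j$ defines an admissible orientation of $(Y,\pi)$.
\end{enumerate}
\end{definition}

As for Definition~\ref{def:T0}, these conditions are universal. They imply $3^nV=\pi^{-1}(3^n\Rh)$, so every coset of $3^nV$ contains infinitely many points of $Re$. The map $\pi$ extends to a $D$-linear map $V[1/3]\to\Rh[1/3]$, and $V$ is the preimage of $\Rh$. Conversely, take any $D$-vector space with a linear map to $\Rh[1/3]$ sending a chosen vector $e$ to $1$. The preimage of $\Rh$ becomes a model of $T_0'$ once we orient each orbit in $Y$ admissibly.

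\begin{remark}\label{rem:terms}
Consider finitely many terms in $z,\bar w$, each with at most $n$ occurrences of the division symbol. Substitute $z=ce+3^nz'$, where $c\in R$. After a quantifier-free case distinction on $\bar w$, each term equals $az'+b(\bar w)$ for some $a\in R$ and some term $b$. This follows by induction on terms: for $l\ge1$, the term $(3^laz'+b)/3$ equals $3^{l-1}az'+b/3$ if $\pi(b)\in3\Rh$, and equals $0$ otherwise. Finitely many choices of $c$ cover all values of $z$.
\end{remark}

\begin{proposition}\label{prop:QEgroup}
The theory $T_0'$ has a model completion with quantifier elimination. Each of its completions is supersimple of SU-rank one.
\end{proposition}
\begin{proof}
We again apply Remark~\ref{rem:QE} to a conjunction of literals $\varphi(z,\bar w)$. By Remark~\ref{rem:terms}, we may assume that its terms have the form $az+b(\bar w)$. Suppose it contains an equation $az+b=0$ with $a\ne0$, and write $a^{-1}=3^{-l}a'$ with $a'\in R$. The equation is solvable exactly when $\pi(a'b)\in3^l\Rh$, and then its unique solution is given by a term. So we may assume that $\varphi$ consists of $m$ literals, where the $i$-th is an inequation $a_iz+b_i\ne0$, or a $Q$-literal or $P$-literal in $a_iz+b_i$, with $a_i\ne0$.

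Fix $V\models T_0'$ and values $b_i\in V$. For $h\in\Rh$, extend $\pi$ linearly to $V[1/3]\oplus Dz$ by $\pi(z)\coloneqq h$, and let $V_h$ be the preimage of $\Rh$. Then
\[
 Y_h\coloneqq\{v\in V_h\setminus V:\pi(v)\in K\}
\]
is a $\Gamma$-set over $K$. Call $h$ \emph{$t$-good} if the $Q$-literals hold in $V_h$, every $P$-literal whose term is outside $Y_h$ is negative, and the other $P$-literals prescribe a $t$-extendable partial orientation of $Y_h$.

An $\infty$-good $h$ lets us make $V_h$ into a model of $T_0'$ extending $V$, in which $z$ satisfies $\varphi$. Conversely, suppose that $c$ satisfies $\varphi$ in an extension $V'$ of $V$, and put $h\coloneqq\pi(c)$. The substitution $z\mapsto c$ maps $Y_h$ equivariantly into $Y(V')$ and commutes with $\pi$. Pulling back the orientation shows that $h$ is $\infty$-good, by Remark~\ref{rem:admissible}. This argument also applies when $c\in V$.

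Choose $t$ such that the clopen sets occurring in $\varphi$ are unions of cosets of $3^{n_t}\Rh$ and
\[
 |B(m+1)|\sum_{i=1}^m[\Rh:a_i\Rh]<2^t.
\]
Suppose $h$ is $t$-good. By Lemma~\ref{lem:local}(\ref{l:finite}), so is every $h'\in h+3^{n_t}\Rh$. This coset has measure $\lambda(K_t)$. By~\eqref{eq:index} and Lemma~\ref{lem:dense}(\ref{d:tail}), it contains an $h'$ such that
\[
 \gamma\bigl(a_ih'+\pi(b_i)\bigr)\notin Z_t
 \qquad\text{for all }\gamma\in B(m+1)\text{ and }1\le i\le m.
\]
By Lemma~\ref{lem:local}(\ref{l:tail}), $h'$ is $\infty$-good. So $\varphi$ is solvable in an extension exactly when some $h$ is $t$-good. By Lemma~\ref{lem:local}(\ref{l:finite}), this depends only on the $\pi(b_i)$ modulo $3^{n_t}$ and on a fixed finite list of equations $\gamma b_i=b_j$. This proves quantifier elimination.

For supersimplicity, use $D$-linear independence, always including $e$ in the base. Every $\Gamma$-orbit is contained in, or disjoint from, any given $D$-subspace. Hence admissible orientations on several subspaces that agree on the pairwise intersections extend to the sum of the subspaces. With two subspaces this gives extension.

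For the independence theorem, write $[A]$ for the $D$-span of $A$. Let $A,B\supseteq M$ be independent over $M$. Let $\bar c\equiv_M\bar c'$ be independent over $M$ from $A$ and from $B$, respectively. Write $[M\bar c]=[M]\oplus U$, and identify $[M\bar c']$ with this space, together with its map $\pi$. In $[AB]\oplus U$, keep the orientation of $[AB]$. Orient $[A]\oplus U$ as $[A\bar c]$ and $[B]\oplus U$ as $[B\bar c']$. These choices agree on the pairwise intersections $[A]$, $[B]$ and $[M]\oplus U$, so they extend to the required amalgam. The remaining hypotheses of Fact~\ref{fact:KP} are properties of linear independence. A $1$-type forks only by becoming algebraic, so the SU-rank is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Take any completion of the theory in Proposition~\ref{prop:QEgroup}, and let $G$ be the additive group of its monster model. Let $\alpha$ and $\beta$ be multiplication by $1+2\mathbf i$ and $1+2\mathbf j$. A \emph{cell} is a cofinite subset of a coset of some $3^nG$. Every cell meets $Re$, and hence every model. Translations and elements of $\Gamma$ send cells to cells.

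Any finitely many formulas in one variable $z$, with parameters, are simultaneously constant on some cell. To see this, take them quantifier-free and substitute $z=3^nz'$ as in Remark~\ref{rem:terms}, so that their terms become $az'+b$. The set $O\cup(\Rh\setminus K)$ is dense and open in $\Rh$, and the maps $h\mapsto ah+\pi(b)$ with $a\ne0$ are continuous and open. Choose $h$ which all these maps send into $O\cup(\Rh\setminus K)$. For large $t$, every $P$-atom and $Q$-atom is then constant on $\pi^{-1}(h+3^{n_t}\Rh)$. Each equation is constant or has at most one solution. Removing these solutions and multiplying by $3^n$ gives the cell.

It follows that finitely many definable sets, none containing a cell, cannot cover $G$. So there is a global type $p$ each of whose members contains a cell. All images of $p$ under translations and $\Gamma$ have the same property, and are therefore finitely satisfiable in every model. This proves (\ref{g:fsg}).

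Suppose that a Keisler measure $\mu$ is invariant under translations, $\alpha$ and $\beta$. Then $\mu(Y)>0$, because $Y$ contains the coset $e+3G$ of a subgroup of finite index. By~\eqref{eq:outdegree}, each point of $Y$ belongs to at most $d$ of the $2r$ subsets $P_j$ and $s_j(Y\setminus P_j)$ of $Y$. Hence
\[
 r\mu(Y)=\sum_{j=1}^r\Bigl(\mu(P_j)+\mu\bigl(s_j(Y\setminus P_j)\bigr)\Bigr)\le d\mu(Y).
\]
Since $d<r$, this is a contradiction, which proves (\ref{g:meas}).
\end{proof}

\begin{remark}\label{rem:limit}
Both constructions use that each nonconstant term in one variable distorts Haar measure by a factor independent of its parameters, as in \eqref{eq:count} and~\eqref{eq:index}. To obtain an fsg group that is not definably amenable, the paradox would have to come from translations alone, so the group would have to be non-abelian. It would then have the terms $x\mapsto cxax^{-1}$. When the image of $a$ in the compact quotient is close to the identity, such a term sends the whole group close to the image of $c$, and no uniform bound of this kind holds. Our argument does not cover these terms.
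\end{remark}

\section*{AI methodology}
The arguments and the text were produced by an AI model (Claude), starting from~\cite{Ch}. They have not been independently checked.

\end{document}
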